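\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bU}{\mathbf U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}

\begin{document}

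\title{Fusion products in rank two via initial monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barth and Kus on the defining relations and the graded multiplicities of the fusion product of two irreducible modules in rank two. Multiplicity spaces are realized as spaces of polynomials. The inequalities of the Barth--Kus polytopes then become degree estimates, and every lattice point is the initial exponent of an explicit product. The proof needs neither a straightening law nor a combinatorial rule for tensor products, and no lattice points are counted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The fusion product of Feigin and Loktev \cite{FL} turns a tensor product of irreducible modules for a complex simple Lie algebra $\lie g$ into a graded module for the current algebra $\lie g[t]$. It thereby attaches a $q$-analogue to each Littlewood--Richardson coefficient. The construction passes to an associated graded module, so relations and graded multiplicities are hard to read off, even for two factors.

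The product $V(\lambda)*V(\mu)$ is a quotient of a module $\cF_{\lambda,\mu}$ given by a short list of relations. A conjecture attributed to E.~Feigin says that the two modules coincide (see \cite{F,FlFL}). It implies the Schur positivity conjecture in the form stated by Chari, Fourier and Sagaki \cite{CFS}. The cases in which it has been established include:
\begin{enumerate}
\item $\lie g=\lie{sl}_2$ \cite{FF}, with a second proof by Gr\"obner bases in \cite{FlFL};
\item $\lie g=\lie{sl}_n$ and two rectangular weights \cite{F,V};
\item $\lambda=\mu$ \cite{KL};
\item $\lie g$ of rank two, with one weight a multiple of $\varpi_1$ in type $G_2$ \cite{BK}.
\end{enumerate}
The last result, due to Barth and Kus, is the subject of this paper (Theorem~\ref{main}). It also expresses the graded multiplicities through the set $\cS_{\lambda,\mu}$ of lattice points of an explicit polytope. Barth and Kus prove a straightening law in $\bU(\lie g[t])$. They then match $|\cS_{\lambda,\mu}|$ with a known tensor product rule, a different one in each type, which for $C_2$ and $G_2$ takes several nested recursions. Khandai and Rani \cite{KR} later treated type $A_2$ by short exact sequences and dimension counts. We know of no other proof in types $C_2$ and $G_2$.

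Our argument takes place in one commutative ring, with a variable $X_\beta$ for each positive root. Write $\ell(M)$ for the number of irreducible summands of a $\lie g$-module $M$. We show that
\begin{equation}\label{chain}
\ell(\cF_{\lambda,\mu})\le|\cS_{\lambda,\mu}|\le\ell(V(\lambda)\otimes V(\mu)).
\end{equation}
For the first inequality, we view the dual of a multiplicity space of $\cF_{\lambda,\mu}$ as a space of polynomials on which certain degree functions are bounded. Degree functions are additive on products. In rank two our polynomials split into variables and quadrics, after one differentiation step in type $G_2$. Adding up the degrees of the factors gives exactly the inequalities of the polytope. For the second inequality, we use that highest weight vectors of tensor products can be multiplied. Each lattice point is the initial exponent of a product of a few polynomials coming from the representations of dimension $3$, $4$, $5$ and $7$.

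Several ingredients are known. The role of $\bU(\lie n^-\otimes t)v$ in bounding multiplicities was pointed out by Fourier \cite{F}, building on \cite{FFL11}. Our model for tensor product multiplicities is that of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. The semigroup property of lowest terms of matrix coefficients goes back to Vinberg (see \cite{G16,FFL17}), and it is applied to branching problems in \cite{MY,G24}. In types $A_2$ and $C_2$ our factors correspond to the elementary couplings of the physics literature \cite{BCM}. The polytopes are those of \cite{BK}. What we add is the degree argument, and the explicit factorizations that meet its bound. No result of \cite{BK} is used.

Section~\ref{sec2} fixes notation. Section~\ref{sec3} states the theorem and reduces it to two assertions about polynomials. These are verified for $A_2$, $C_2$ and $G_2$ in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6}.

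\section{Notations}\label{sec2}

\subsection{}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex simple Lie algebra of rank two. Put $\lie b=\lie h\oplus\lie n^+$, and let $N^\pm=\exp\lie n^\pm$ be the corresponding unipotent groups. The simple roots are $\alpha_1,\alpha_2$, with $\alpha_1$ short in types $C_2$ and $G_2$. We write $R^+$ for the positive roots, $\varpi_1,\varpi_2$ for the fundamental weights and $P^+$ for the dominant integral weights. Choose root vectors $x^\pm_\alpha$ from a Chevalley basis and let $h_\alpha$ be the coroot of $\alpha$. For $\alpha=\alpha_i$ we write $x_i^\pm$ and $h_i$. In subscripts, the root $i\alpha_1+j\alpha_2$ is abbreviated to $ij$. Finally, $r_+=\max\{r,0\}$.

The irreducible module of highest weight $\lambda\in P^+$ is $V(\lambda)$, with highest weight vector $v_\lambda$. We use its standard presentation \cite[Theorem 21.4]{H}: the Verma module modulo the singular vectors $(x_i^-)^{\lambda(h_i)+1}v_\lambda$ is irreducible. Thus, as an $\lie n^-$-module,
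\begin{equation}\label{pres}
V(\lambda)\cong\bU(\lie n^-)\Big/\sum_{i}\bU(\lie n^-)(x_i^-)^{\lambda(h_i)+1}.
\end{equation}
For $\lambda,\mu\in P^+$ we always put
\[
m_i=\lambda(h_i),\qquad n_i=\mu(h_i),\qquad k_\alpha=\min\{\lambda(h_\alpha),\mu(h_\alpha)\}.
\]

\subsection{}
Fix distinct $\zeta_1,\zeta_2\in\bc$, and let $x\otimes t^r\in\lie g[t]$ act on $V(\lambda)\otimes V(\mu)$ as $\zeta_1^r\,x\otimes1+\zeta_2^r\,1\otimes x$. This module is generated by $v_\lambda\otimes v_\mu$, so the $t$-degree on $\bU(\lie g[t])$ filters it. The associated graded $\lie g[t]$-module is the \emph{fusion product} $V(\lambda)*V(\mu)$. As a $\lie g$-module it is isomorphic to $V(\lambda)\otimes V(\mu)$.

\subsection{}\label{ring}
Let $\bA=\bc[X_\beta:\beta\in R^+]$ be the ring of polynomial functions on $\lie n^-\cong\lie g/\lie b$, where $X_\beta$ is the coefficient of $x_\beta^-$. Put $\partial_\beta=\partial/\partial X_\beta$. We give $X_\beta$ degree $1$ and weight $\beta$. For a tuple $\bs=(a,b,c,\dots)$ of non-negative integers, let
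\[
X^{\bs}=\begin{cases}
X_{10}^aX_{11}^bX_{01}^c&\text{in type }A_2,\\
X_{10}^aX_{11}^bX_{21}^cX_{01}^d&\text{in type }C_2,\\
X_{10}^aX_{11}^bX_{21}^cX_{31}^dX_{32}^eX_{01}^f&\text{in type }G_2,
\end{cases}
\]
and let $\deg(\bs)$ and $\wt(\bs)$ be the degree and the weight of this monomial.

The \emph{initial monomial} $\ini(p)$ of a non-zero $p\in\bA$ is the lexicographically largest of its monomials of \emph{lowest} degree, where
\[
X_{01}>X_{10}>X_{11}>X_{21}>X_{31}>X_{32}.
\]
We have $\ini(pq)=\ini(p)\ini(q)$. By Gaussian elimination, the non-zero elements of a finite-dimensional subspace $W\subseteq\bA$ have exactly $\dim W$ different initial monomials.

\section{The Main Theorem}\label{sec3}

\subsection{}\label{defF}
Let $\cF_{\lambda,\mu}$ be the graded $\lie g[t]$-module with one generator $v$, of degree $0$, and relations
\begin{gather*}
\lie n^+[t]v=0,\qquad (\lie h\otimes t\bc[t])v=0,\qquad (\lie n^-\otimes t^2\bc[t])v=0,\qquad hv=(\lambda+\mu)(h)v\quad(h\in\lie h),\\
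(x_\alpha^-)^{(\lambda+\mu)(h_\alpha)+1}v=0,\qquad (x_\alpha^-\otimes t)^{k_\alpha+1}v=0\qquad(\alpha\in R^+).
\end{gather*}
On $V(\lambda)\otimes V(\mu)$, the element $x\otimes(t-\zeta_1)(t-\zeta_2)$ acts as zero, and $x\otimes(t-\zeta_i)$ acts on one factor only. Hence the generator of the fusion product satisfies these relations, and there is a graded surjection
\begin{equation}\label{surj}
\cF_{\lambda,\mu}\longrightarrow V(\lambda)*V(\mu).
\end{equation}

The ideal $\lie g\otimes t^2\bc[t]$ kills $v$ and therefore all of $\cF_{\lambda,\mu}$. So $\lie g\otimes t$ acts by commuting operators, and the PBW theorem gives
\begin{equation}\label{pbw}
\cF_{\lambda,\mu}=\bU(\lie n^-)\,\bU(\lie n^-\otimes t)v.
\end{equation}
The graded piece $\cF_{\lambda,\mu}[r]$ is a quotient of $S^r(\lie g)\otimes V(\lambda+\mu)$. It vanishes for large $r$, by \eqref{pbw} and the last relation. Thus $\cF_{\lambda,\mu}$ is finite-dimensional.

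\subsection{}\label{poly}
We recall the polytopes of \cite{BK}. Each inequality below that contains a maximum or a positive part stands for two of the linear inequalities listed there.

\begin{defn}
Let $\cS_{\lambda,\mu}$ be the set of tuples $\bs$ of non-negative integers that satisfy the following conditions.
\begin{enumerate}
\item In type $A_2$, where $h_{11}=h_1+h_2$:
\begin{gather*}
a\le k_{10},\qquad c\le k_{01},\qquad a+b+c\le k_{11},\\
2a+b\le m_1+n_1,\qquad b+2c\le m_2+n_2.
\end{gather*}
\item In type $C_2$, where $h_{21}=h_1+h_2$:
\begin{gather*}
a\le k_{10},\qquad d\le k_{01},\qquad a+b+\max\{c,d\}\le k_{21},\\
2a+b+2(c-d)_+\le m_1+n_1,\qquad b+2d\le m_2+n_2.
\end{gather*}
\item In type $G_2$, where $h_{31}=h_1+h_2$ and $h_{32}=h_1+2h_2$:
\begin{gather*}
a\le k_{10},\qquad f\le k_{01},\qquad a+c+\max\{b,d\}\le k_{31},\qquad b+c+d+\max\{a,e\}\le k_{32},\\
2a+b+2c+d+2(d-b)_+\le m_1+n_1,\qquad b+(e-a)_+\le m_2+n_2.
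\end{gather*}
\end{enumerate}
\end{defn}

\begin{thm}[Barth--Kus]\label{main}
Let $\lambda,\mu\in P^+$. In type $G_2$ suppose that $\lambda$ or $\mu$ is a multiple of $\varpi_1$.
\begin{enumerate}
\item The map \eqref{surj} is an isomorphism.
\item For $\nu\in P^+$ and $r\ge0$, the degree $r$ part of $V(\lambda)*V(\mu)$ contains $V(\nu)$ with multiplicity
\[
\big|\{\bs\in\cS_{\lambda,\mu}:\deg(\bs)=r,\ \wt(\bs)=\lambda+\mu-\nu\}\big|.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The hypothesis in type $G_2$ says that $\min\{m_2,n_2\}=0$, and is the one made in \cite{BK}. Part (1) shows in particular that the fusion product does not depend on $\zeta_1,\zeta_2$.
\end{rem}

\subsection{}
As in \cite{BK}, Schur positivity follows.

\begin{cor}
Let $(\lambda,\mu)$ and $(\lambda',\mu')$ be two pairs as in Theorem~\ref{main}, with $\lambda+\mu=\lambda'+\mu'$ and $k_\alpha\le\min\{\lambda'(h_\alpha),\mu'(h_\alpha)\}$ for all $\alpha\in R^+$. Then $V(\lambda)\otimes V(\mu)$ embeds in $V(\lambda')\otimes V(\mu')$ as a $\lie g$-module.
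\end{cor}

\begin{proof}
The hypotheses give $\cS_{\lambda,\mu}\subseteq\cS_{\lambda',\mu'}$. Apply Theorem~\ref{main}(2).
\end{proof}

\subsection{}\label{rules}
We begin the proof of Theorem~\ref{main} with the degree functions. The action of $N^+$ on $\lie g/\lie b$ makes $x_i^+$ act on $\bA$ by a locally nilpotent derivation $E_i$. It sends $X_\beta$ to a non-zero multiple of $X_{\beta+\alpha_i}$ if $\beta+\alpha_i$ is a root, and to $0$ otherwise. Let $\cO_\alpha$ be the $N^+$-orbit of $x_\alpha^-$ in $\lie g/\lie b$. For $0\ne p\in\bA$ put
\[
\eps_i(p)=\max\{r:E_i^rp\ne0\},\qquad
\delta_\alpha(p)=\max_{x\in\lie g/\lie b,\ y\in\cO_\alpha}\deg_s p(x+sy).
\]

\begin{lem}
These non-negative functions have the following properties.
\begin{enumerate}
\item $\eps_i(pq)=\eps_i(p)+\eps_i(q)$ and $\delta_\alpha(pq)=\delta_\alpha(p)+\delta_\alpha(q)$.
\item $\delta_\alpha(p)$ is at least the degree of $p$ in $X_\alpha$. If $p$ is homogeneous and does not vanish identically on $\cO_\alpha$, then $\delta_\alpha(p)=\deg p$.
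\item $\eps_i(X_\beta)=\max\{r:\beta+r\alpha_i\in R^+\}$, and $\delta_\alpha(X_\beta)=1$ if $\beta\le\alpha$ in the dominance order.
\item If $\partial_\beta p\ne0$, then $\delta_\alpha(p)\ge\delta_\alpha(\partial_\beta p)$. If moreover $\beta$ is simple, then $\eps_i(p)\ge\eps_i(\partial_\beta p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The two functions are the degrees in $s$ of $\exp(sE_i)p\in\bA[s]$ and of $p(x+s\Ad(g)x_\alpha^-)\in(\bA\otimes\bc[N^+])[s]$. Both expressions are multiplicative in $p$, and the coefficient rings are domains.

(2) For the first claim take $y=x_\alpha^-$. For the second, the coefficient of $s^{\deg p}$ in $p(x+sy)$ is $p(y)$.

(3) The first claim is clear from the description of $E_i$. In rank two, one can descend from $\alpha$ to any $\beta\le\alpha$ through positive roots by subtracting simple roots. So $x_\beta^-$ lies in $\bU(\lie n^+)x_\alpha^-$, the span of $\cO_\alpha$, and (2) applies.

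(4) The operator $\partial_\beta$ commutes with translations. For simple $\beta$ it also commutes with $E_i$, because $X_\beta$ is not among the coefficients of $E_i$.
\end{proof}

\subsection{}\label{upper}
Call a non-zero $p\in\bA$ \emph{admissible} if it is homogeneous both in degree and in weight, say of weight $\gamma$, and
\begin{equation}\label{adm}
\delta_\alpha(p)\le k_\alpha\quad(\alpha\in R^+),\qquad \gamma(h_i)+\eps_i(p)\le m_i+n_i\quad(i=1,2).
\end{equation}

\begin{lem}
For $\nu\in P^+$ and $r\ge0$ there is a subspace of $\bA$ of dimension $[\cF_{\lambda,\mu}[r]:V(\nu)]$ whose non-zero elements are admissible, of degree $r$ and weight $\lambda+\mu-\nu$.
\end{lem}

\begin{proof}
For $\phi\in\cF_{\lambda,\mu}^*$ and $x\in\lie g$ put
\[
p_\phi(x)=\phi\big(\exp(x\otimes t)v\big).
\]
Since $\lie g\otimes t$ acts by commuting operators and $\lie b\otimes t$ kills $v$, this is a polynomial on $\lie g/\lie b$. Since $N^+$ fixes $v$, the map $\phi\mapsto p_\phi$ is $N^+$-equivariant.

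Now let $\phi$ run over the vectors of weight $-\nu$ in $\cF_{\lambda,\mu}[r]^*$ that are killed by $\lie n^-$. They form a space of dimension $[\cF_{\lambda,\mu}[r]:V(\nu)]$. On this space $\phi\mapsto p_\phi$ is injective by \eqref{pbw}, and $p_\phi$ has degree $r$ and weight $\lambda+\mu-\nu$.

By $\lie{sl}_2$-theory $(x_i^+)^{\nu(h_i)+1}\phi=0$. Hence $\eps_i(p_\phi)\le\nu(h_i)$, which is the second condition in \eqref{adm}. If $y=\Ad(g)x_\alpha^-$ with $g\in N^+$, then $(y\otimes t)^{k_\alpha+1}v=g(x_\alpha^-\otimes t)^{k_\alpha+1}v=0$. Hence $p_\phi(x+sy)=\phi(\exp(x\otimes t)\exp(sy\otimes t)v)$ has degree at most $k_\alpha$ in $s$, which is the first condition.
\end{proof}

\subsection{}\label{lower}
For the tensor product we identify $\bA$ with $\bc[N^-]$ through $\exp$. Let $H_\mu\subseteq\bA$ be the space of functions $g\mapsto\xi(gv_\mu)$ with $\xi\in V(\mu)^*$. It is isomorphic to $V(\mu)^*$ and contains $1$. The derivation
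\[
(D_ip)(g)=\tfrac{d}{ds}\big|_{s=0}\,p\big(\exp(sx_i^-)g\big)
\]
of $\bA$ acts on $H_\mu$ as $\xi\mapsto\xi\circ x_i^-$. Put
\[
T_{\lambda,\mu}=\{p\in H_\mu:D_1^{m_1+1}p=D_2^{m_2+1}p=0\},\qquad
\Gamma_{\lambda,\mu}=\{\ini(p):0\ne p\in T_{\lambda,\mu}\}.
\]

\begin{lem}
We have $|\Gamma_{\lambda,\mu}|=\ell(V(\lambda)\otimes V(\mu))$. Moreover,
\[
1\in T_{\lambda,\mu},\qquad T_{\lambda,\mu}T_{\lambda',\mu'}\subseteq T_{\lambda+\lambda',\mu+\mu'},\qquad
\Gamma_{\lambda,\mu}\Gamma_{\lambda',\mu'}\subseteq\Gamma_{\lambda+\lambda',\mu+\mu'}.
\]
In particular, $T_{\lambda,\mu}$ and $\Gamma_{\lambda,\mu}$ can only grow when dominant weights are added to $\lambda$ and $\mu$.
\end{lem}

\begin{proof}
By \eqref{pres}, $T_{\lambda,\mu}\cong\Hom_{\lie n^-}(V(\lambda),V(\mu)^*)\cong\Hom_{\lie n^-}(V(\lambda)\otimes V(\mu),\bc)$. The last space has dimension $\ell(V(\lambda)\otimes V(\mu))$. Since $v_\mu\otimes v_{\mu'}$ generates a copy of $V(\mu+\mu')$, we have $H_\mu H_{\mu'}\subseteq H_{\mu+\mu'}$. The Leibniz rule and Section~\ref{ring} give the rest.
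\end{proof}

\subsection{}\label{fund}
We need $H_\varpi$ only for the fundamental modules of dimension at most $7$. Their weights have multiplicity one and form a chain $\varpi-\gamma_0,\dots,\varpi-\gamma_n$, with $\gamma_0=0$ and $\gamma_j=\gamma_{j-1}+\alpha_{i_j}$. Take the basis of $H_\varpi$ dual to the vectors $x_{i_j}^-\cdots x_{i_1}^-v_\varpi$, $0\le j\le n$. We call its elements $y_j$ for $\varpi=\varpi_1$ and $z_j$ for $\varpi=\varpi_2$. They have weight $\gamma_j$, and $y_0=z_0=1$. The derivations act as follows:
\begin{align*}
A_2:&\quad y_2\xrightarrow{2}y_1\xrightarrow{1}1,\qquad z_2\xrightarrow{1}z_1\xrightarrow{2}1;\\
C_2:&\quad y_3\xrightarrow{1}y_2\xrightarrow{2}y_1\xrightarrow{1}1,\qquad z_4\xrightarrow{2}z_3\xrightarrow{1}z_2\xrightarrow{1}z_1\xrightarrow{2}1;\\
G_2:&\quad y_6\xrightarrow{1}y_5\xrightarrow{2}y_4\xrightarrow{1}y_3\xrightarrow{1}y_2\xrightarrow{2}y_1\xrightarrow{1}1.
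\end{align*}
Here $p\xrightarrow{i}q$ means that $D_ip=q$ and that the other derivation kills $p$.

\begin{lem}
If $\gamma_j$ is a root, then the basis element of weight $\gamma_j$ has initial monomial $X_{\gamma_j}$. The remaining non-constant elements are $z_4$ in type $C_2$ and $y_6$ in type $G_2$, and
\[
\ini(z_4)=X_{21}X_{01},\qquad \ini(y_6)=X_{10}X_{32}.
\]
\end{lem}

\begin{proof}
A root $\gamma_j$ involves $\alpha_{i_1}$, so $\varpi(h_{\gamma_j})>0$ and $x_{\gamma_j}^-v_\varpi\ne0$. This says that the linear term $X_{\gamma_j}$ occurs.

In the two remaining cases $\gamma_n$ is not a root, so there is no linear term, and $x_{i_n}^-$ commutes with $x_{\gamma_{n-1}}^-$. The coefficient of the stated monomial is therefore the value of the dual basis vector on $x_{i_n}^-x_{\gamma_{n-1}}^-v_\varpi$, which is non-zero. The other quadratic monomials of weight $\gamma_n$ are $X_{11}^2$ in type $C_2$, and $X_{11}X_{31}$ and $X_{21}^2$ in type $G_2$. They are lexicographically smaller.
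\end{proof}

\subsection{}\label{key}
The theorem now reduces to the following statement.

\begin{prop}
Let $\lambda,\mu\in P^+$, with $n_2=0$ in type $G_2$.
\begin{enumerate}
\item If $p$ is admissible and $\ini(p)=X^{\bs}$, then $\bs\in\cS_{\lambda,\mu}$.
\item If $\bs\in\cS_{\lambda,\mu}$, then $X^{\bs}\in\Gamma_{\lambda,\mu}$.
\end{enumerate}
\end{prop}

\begin{proof}[Deduction of Theorem~\ref{main}]
All three terms of \eqref{chain}, as well as the module $\cF_{\lambda,\mu}$ and the set $\cS_{\lambda,\mu}$, are symmetric in $\lambda$ and $\mu$. So we may assume $n_2=0$ in type $G_2$. Lemma~\ref{upper} and part (1) give
\begin{equation}\label{graded}
[\cF_{\lambda,\mu}[r]:V(\nu)]\le\big|\{\bs\in\cS_{\lambda,\mu}:\deg(\bs)=r,\ \wt(\bs)=\lambda+\mu-\nu\}\big|.
\end{equation}
Summing over $r$ and $\nu$ yields the first inequality of \eqref{chain}. Lemma~\ref{lower} and part (2) yield the second. On the other hand, $\ell(V(\lambda)\otimes V(\mu))\le\ell(\cF_{\lambda,\mu})$ by \eqref{surj}. Thus equality holds throughout \eqref{chain}. It follows that \eqref{surj} is bijective and that each inequality \eqref{graded} is an equality.
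\end{proof}

In the next three sections we use Lemmas~\ref{rules}, \ref{lower} and~\ref{fund} freely, and we normalize $p$ so that its initial monomial has coefficient $1$.

\section{The case $A_2$}\label{sec4}

\subsection{}
Here a monomial is determined by its degree and its weight.

\begin{proof}[Proof of Proposition~\ref{key}(1)]
We have $p=X^{\bs}$, so
\[
\delta_{10}(p)\ge a,\qquad\delta_{01}(p)\ge c,\qquad\delta_{11}(p)=a+b+c,\qquad\eps_1(p)=c,\qquad\eps_2(p)=a.
\]
As $\wt(\bs)(h_1)=2a+b-c$ and $\wt(\bs)(h_2)=-a+b+2c$, the conditions \eqref{adm} give the five inequalities of Definition~\ref{poly}(1).
\end{proof}

\subsection{}\label{Alow}
The polynomials $y_1,z_1,z_2,y_2$ show that
\[
X_{10}\in\Gamma_{\varpi_1,\varpi_1},\qquad X_{01}\in\Gamma_{\varpi_2,\varpi_2},\qquad X_{11}\in\Gamma_{\varpi_1,\varpi_2}\cap\Gamma_{\varpi_2,\varpi_1}.
\]

\begin{proof}[Proof of Proposition~\ref{key}(2)]
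Put $\eta=a\varpi_1+c\varpi_2$, so that $X_{10}^aX_{01}^c\in\Gamma_{\eta,\eta}$. Let $m_i'$ and $n_i'$ be the coordinates of $\lambda-\eta$ and $\mu-\eta$. The first two inequalities of Definition~\ref{poly}(1) say that these are non-negative. The other three say that
\begin{equation}\label{four}
b\le\min\{m_1'+m_2',\ n_1'+n_2',\ m_1'+n_1',\ m_2'+n_2'\}=\min\{m_1',n_2'\}+\min\{m_2',n_1'\}.
\end{equation}
Write $b=b_1+b_2$ with $0\le b_1\le\min\{m_1',n_2'\}$ and $0\le b_2\le\min\{m_2',n_1'\}$. Then
\begin{equation}\label{bstep}
X_{11}^b\in\Gamma_{b_1\varpi_1+b_2\varpi_2,\ b_2\varpi_1+b_1\varpi_2}\subseteq\Gamma_{\lambda-\eta,\mu-\eta},
\end{equation}
and hence $X^{\bs}\in\Gamma_{\lambda,\mu}$.
\end{proof}

\section{The case $C_2$}\label{sec5}

\subsection{}
Two exponents now have the same degree and weight exactly when they differ by a multiple of $(0,2,-1,-1)$.

\begin{proof}[Proof of Proposition~\ref{key}(1)]
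Put $r=\min\{c,d\}$. As $X^{\bs}$ is initial, only the exponents $\bs+j(0,2,-1,-1)$ with $0\le j\le r$ occur in $p$. Factoring a binary form of degree $r$ in $X_{21}X_{01}$ and $X_{11}^2$, we get
\[
p=X_{10}^aX_{11}^bX_{21}^{c-r}X_{01}^{d-r}\prod_{j=1}^r\big(X_{21}X_{01}+\tau_jX_{11}^2\big),\qquad\tau_j\in\bc.
\]
Each quadric involves $X_{21}$, so it has $\delta_{21}\ge1$. Therefore
\begin{gather*}
\delta_{10}(p)\ge a,\qquad\delta_{01}(p)\ge d,\qquad\delta_{21}(p)\ge a+b+c+d-r=a+b+\max\{c,d\},\\
\eps_1(p)\ge b+2(d-r),\qquad\eps_2(p)\ge a.
\end{gather*}
As $\wt(\bs)(h_1)=2a+2c-2d$ and $\wt(\bs)(h_2)=-a+b+2d$, the conditions \eqref{adm} give the five inequalities of Definition~\ref{poly}(2).
\end{proof}

\subsection{}
Each column of the following table lists an element $p\in T_{\lambda,\mu}$ and its initial monomial. The first seven columns are read off from Section~\ref{fund}. For the last, note that $D_1(y_3-y_1y_2)=0$ and $D_2(y_3-y_1y_2)=-y_1^2$.
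\[
\begin{array}{c|ccc|cc|ccc}
p&y_1&z_1&z_4&z_2&y_2&y_3&z_3&y_3-y_1y_2\\\hline
\ini(p)&X_{10}&X_{01}&X_{21}X_{01}&X_{11}&X_{11}&X_{21}&X_{21}&X_{21}\\
\lambda&\varpi_1&\varpi_2&\varpi_2&\varpi_1&\varpi_2&\varpi_1&2\varpi_1&\varpi_2\\
\mu&\varpi_1&\varpi_2&\varpi_2&\varpi_2&\varpi_1&\varpi_1&\varpi_2&2\varpi_1
\end{array}
\]

\begin{proof}[Proof of Proposition~\ref{key}(2)]
Put $r=\min\{c,d\}$, $c'=c-r$ and $\eta=a\varpi_1+d\varpi_2$. The first block of the table gives $X_{10}^aX_{21}^rX_{01}^d\in\Gamma_{\eta,\eta}$. By Definition~\ref{poly}(2), the coordinates $m_i',n_i'$ of $\lambda-\eta$ and $\mu-\eta$ are non-negative and satisfy
\[
b+c'\le\min\{m_1'+m_2',\ n_1'+n_2'\},\qquad b+2c'\le m_1'+n_1',\qquad b\le m_2'+n_2'.
\]
In particular \eqref{four} holds, and the second block gives $X_{11}^b$ as in \eqref{bstep}. Subtracting the two weights used in \eqref{bstep} lowers each of the four sums in \eqref{four} by $b$. We are left with dominant weights $\lambda'',\mu''$ whose coordinates satisfy
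\[
c'\le\min\{m_1''+m_2'',\ n_1''+n_2''\},\qquad 2c'\le m_1''+n_1'',
\]
and it remains to show that $X_{21}^{c'}\in\Gamma_{\lambda'',\mu''}$.

The weights in the third block are symmetric under exchanging $\lambda$ and $\mu$, so we may assume $n_1''\le m_1''$. If $c'\le n_1''$, take $y_3^{c'}$. Otherwise take
\[
y_3^{n_1''}z_3^{c'-n_1''}\in T_{(2c'-n_1'')\varpi_1,\ n_1''\varpi_1+(c'-n_1'')\varpi_2}\subseteq T_{\lambda'',\mu''}.\qedhere
\]
\end{proof}

\section{The case $G_2$}\label{sec6}

\subsection{}
Recall that $n_2=0$, so $k_{01}=0$. An admissible polynomial therefore does not involve $X_{01}$, and $f=0$ on $\cS_{\lambda,\mu}$. We omit the entry $f$. Two exponents have the same degree and weight exactly when they differ by an integer combination of $(1,0,-2,0,1)$ and $(0,1,-2,1,0)$.

\begin{proof}[Proof of Proposition~\ref{key}(1)]
Put $l=\min\{a,e\}$ and $r=\min\{b,d\}$. As $X^{\bs}$ is initial,
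\[
p=\sum_{i=0}^lX_{10}^{a-i}X_{32}^{e-i}p_i,\qquad p_i\in\bc[X_{11},X_{21},X_{31}],
\]
and $p_0$ factors as in type $C_2$:
\[
p_0=X_{11}^{b-r}X_{21}^cX_{31}^{d-r}\prod_{j=1}^rq_j,\qquad q_j=X_{11}X_{31}+\tau_jX_{21}^2,\quad\tau_j\in\bc.
\]
Clearly $\delta_{31}(q_j)\ge1$, and $\eps_2(q_j)\ge1$ because $E_2q_j$ is a non-zero multiple of $X_{11}X_{32}$. Modulo $\lie b$, the element $\exp(\ad x_{21}^+)\exp(\ad x_{01}^+)x_{32}^-$ is a combination of $x_{32}^-,x_{31}^-,x_{11}^-,x_{10}^-$ with all four coefficients non-zero. So $q_j$ does not vanish at this point of $\cO_{32}$, and $\delta_{32}(q_j)=2$. Adding over the factors of $p_0$ gives
\[
\eps_1(p_0)\ge c+2(b-d)_+,\quad\ \eps_2(p_0)\ge d,\quad\ \delta_{31}(p_0)\ge c+\max\{b,d\},\quad\ \delta_{32}(p_0)=b+c+d.
\]

We return to $p$ by Lemma~\ref{rules}(4). From $\partial_{32}^ep=e!\,X_{10}^ap_0$ we get
\[
\delta_{10}(p)\ge a,\qquad\delta_{31}(p)\ge a+c+\max\{b,d\}.
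\]
Next, $p=X_{10}^{a-l}p'$ for a polynomial $p'$ with $\partial_{10}^lp'=l!\,X_{32}^ep_0$. So each of $\eps_1,\eps_2,\delta_{32}$ is at least as large on $p$ as on $X_{10}^{a-l}X_{32}^ep_0$. That is,
\[
\eps_1(p)\ge c+2(b-d)_+,\qquad\eps_2(p)\ge d+(a-e)_+,\qquad\delta_{32}(p)\ge b+c+d+\max\{a,e\}.
\]
As $\wt(\bs)(h_1)=2a-b+c+3d$ and $\wt(\bs)(h_2)=-a+b-d+e$, the conditions \eqref{adm} give the inequalities of Definition~\ref{poly}(3).
\end{proof}

\subsection{}\label{polar}
By Section~\ref{fund}, the initial monomials of $y_1,\dots,y_6$ are $X_{10}$, $X_{11}$, $X_{21}$, $X_{31}$, $X_{32}$, $X_{10}X_{32}$. With $\Delta=y_3^2-2y_2y_4$, we have
\begin{equation}\label{basic}
y_1,y_6\in T_{\varpi_1,\varpi_1},\qquad y_2,y_5\in T_{\varpi_2,\varpi_1},\qquad\Delta\in T_{\varpi_2,2\varpi_1},\qquad\ini(\Delta)=X_{11}X_{31}.
\end{equation}
Indeed, $D_1\Delta=0$ and $D_2\Delta=-2y_1y_4$.

We may think of $\Delta$ as the discriminant of a binary quadratic form. The other factors we need are the classical polars of this form. For pairs $u=(u_0,u_1)$ and $w=(w_0,w_1)$ put
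\[
L(u)=u_0y_3-u_1y_2,\qquad B(u,w)=2u_0w_0y_4-(u_0w_1+u_1w_0)y_3+u_1w_1y_2.
\]
The arguments will be chosen among
\[
\bu_1=(1,0),\qquad\bu_2=(y_5,y_6),\qquad\bu_3=(1,y_1).
\]

\begin{lem}
Let $p$ be $L(u)$ or $B(u,w)$, with $j_i$ of its arguments equal to $\bu_i$. Put $\kappa=1$ if all arguments equal $\bu_3$, and $\kappa=0$ otherwise. Then
\[
p\in T_{j_1\varpi_1+(j_2+\kappa)\varpi_2,\ (1+j_2+j_3)\varpi_1},
\]
and $\ini(p)$ is $X_{21}X_{32}^{j_2}$ for $L$ and $X_{31}X_{32}^{j_2}$ for $B$.
\end{lem}

\begin{proof}
The entries of $\bu_1$ lie in $H_0$ and those of $\bu_2,\bu_3$ lie in $H_{\varpi_1}$. So $p\in H_{(1+j_2+j_3)\varpi_1}$. In each $\bu_i$ the second entry vanishes at the origin to higher order than the first. Hence $\ini(p)$ comes from the first term of $L$ or $B$, and is as stated.

For $u\in\{\bu_2,\bu_3\}$ we have $D_1u_0=0$ and $D_1u_1=u_0$. So for $u,w\in\{\bu_2,\bu_3\}$,
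\[
D_1L(u)=0,\qquad D_1B(u,w)=0,\qquad D_1B(\bu_1,u)=D_1B(u,\bu_1)=L(u).
\]
Also $L(\bu_1)=y_3$ and $B(\bu_1,\bu_1)=2y_4$. Thus $D_1^{j_1+1}p=0$ in every case.

A monomial in the $y_i$ with at most $j$ factors from $\{y_2,y_5\}$ is killed by $D_2^{j+1}$. Each term of $L$ or $B$ other than the last has at most $j_2$ such factors. The last term has one such factor, and it is present only if $j_1=0$, in which case $j_2+\kappa\ge1$. Thus $D_2^{j_2+\kappa+1}p=0$.
\end{proof}

\subsection{}
It remains to assemble these factors.

\begin{proof}[Proof of Proposition~\ref{key}(2)]
Put $l=\min\{a,e\}$ and $r=\min\{b,d\}$. By \eqref{basic}, the product $y_1^{a-l}y_6^ly_2^{b-r}\Delta^r$ shows that
\[
X_{10}^aX_{11}^bX_{31}^rX_{32}^l\in\Gamma_{a\varpi_1+b\varpi_2,\ (a+b+r)\varpi_1}.
\]
Put
\[
d'=(d-b)_+,\qquad e'=(e-a)_+,\qquad m_1'=m_1-a,\qquad m_2'=m_2-b,\qquad n'=n_1-a-b-r.
\]
Since $k_{10}\le m_1$, $k_{31}\le m_1+m_2$ and $k_{32}\le n_1$, Definition~\ref{poly}(3) gives $m_1'\ge0$ and
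\begin{equation}\label{rest}
e'\le m_2',\qquad c+d'\le m_1'+m_2',\qquad c+d'+e'\le n',\qquad 2c+3d'\le m_1'+n'.
\end{equation}
It suffices to find an element of $T_{m_1'\varpi_1+m_2'\varpi_2,\,n'\varpi_1}$ with initial monomial $X_{21}^cX_{31}^{d'}X_{32}^{e'}$.

Take a product of $c$ factors $L(\cdot)$ and $d'$ factors $B(\cdot,\cdot)$. List its $c+2d'$ empty arguments so that the $c+d'$ first arguments precede the $d'$ second arguments. Fill them in this order from the sequence
\[
\underbrace{\bu_1,\dots,\bu_1}_{m_1'},\ \underbrace{\bu_2,\dots,\bu_2}_{e'},\ \bu_3,\bu_3,\dots,
\]
and multiply the result by one $y_5$ for each copy of $\bu_2$ left unused. By Lemma~\ref{polar}, this product has the required initial monomial.

Exactly $(c+2d'-m_1'-e')_+$ arguments receive $\bu_3$. A factor has $\kappa=1$ precisely when its first argument receives $\bu_3$, and this happens for $(c+d'-m_1'-e')_+$ factors. By Lemma~\ref{polar} and \eqref{basic}, the product lies in $T_{m_1'\varpi_1+m''\varpi_2,\,n''\varpi_1}$, where
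\begin{align*}
m''&=e'+(c+d'-m_1'-e')_+=\max\{e',\ c+d'-m_1'\},\\
n''&=c+d'+e'+(c+2d'-m_1'-e')_+=\max\{c+d'+e',\ 2c+3d'-m_1'\}.
\end{align*}
The four inequalities \eqref{rest} say exactly that $m''\le m_2'$ and $n''\le n'$. This proves Proposition~\ref{key}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
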